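\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Exp}{\mathbb{E}}

\begin{document}
\title{Space-efficient Local Computation from One Counting Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Rubinfeld, Vardi and Xie (SODA 2012) showed that a two-coloring of a sparse hypergraph, and a maximal independent set of a bounded-degree graph, can be queried consistently in polylogarithmic time and space.

We give short, self-contained proofs of both theorems under their original hypotheses. The only tool is a count of the possible runs of a queue by one binomial coefficient. The same count shows that a random coloring leaves only small pieces to repair, and that the repair ends quickly. No query trees, pseudorandom orderings or witness trees are used, and no form of the Lov\'asz Local Lemma is assumed. Separately, we prove the query tree bound of Alon et al., in its sharp logarithmic form, by a single induction.
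\end{abstract}

\section{Introduction}

When the solution to a problem is too large to write down, one may still want to look up parts of it. A \emph{local computation algorithm} (LCA), introduced by Rubinfeld, Tamir, Vardi and Xie~\cite{RTVX}, answers each such query quickly, and all its answers must fit one solution. The obvious way to stay consistent is to remember every earlier choice, which takes linear space. Alon, Rubinfeld, Vardi and Xie~\cite{ARVX} proved that polylogarithmic space suffices for two basic problems. Our aim is to prove their results with as little machinery as possible.

\subsection{Our main results}

We reprove the two main theorems of~\cite{ARVX}. The formal statements are Theorems~\ref{thm:color} and~\ref{thm:mis}.

\begin{theorem}[informal]
For every edge size and intersection bound allowed in~\cite{ARVX}, \emph{Hypergraph Coloring} with $N$ edges has a query oblivious, parallelizable LCA that uses $O(\log^3N)$ time and $O(\log^2N)$ bits of space.
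\end{theorem}

\begin{theorem}[informal]
\emph{Maximal Independent Set} on $n$-vertex graphs of bounded degree has a query oblivious, parallelizable LCA that uses $O(\log^3n)$ time and $O(\log^2n)$ bits of space.
\end{theorem}

The main technical result of~\cite{ARVX} is a tail bound for random query trees. Our LCAs do not need it, but Theorem~\ref{thm:tree} gives it a short proof as well.

\subsection{Techniques}

The coloring LCA of~\cite{ARVX} simulates a sequential algorithm. It needs a pseudorandom order of the vertices, a branching process estimate for the cost of the simulation, two rounds of breaking the hypergraph into components, and an exhaustive search justified by the Local Lemma.

The simplest route we know of in the literature, and the closest work to ours, is sketched by Dorobisz and Kozik~\cite[Section 2.1]{DK21}. Following Alon~\cite{Alon}, color all vertices at once and release the vertices of the unbalanced edges. Then recolor each resulting component by resampling. Their statement concerns running time and sufficiently large edge sizes; for space they point to the methods of~\cite{ARVX}. The sketch rests on two separate theorems. Alon's bound on component sizes, which goes back to Beck~\cite{Beck}, extracts a tree of disjoint edges from a large component and enumerates such trees. The theorem of Moser and Tardos~\cite{MT} bounds the expected repair time through witness trees and a branching process. The success probability of the repair must then be amplified.

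We use essentially this algorithm and claim no credit for it. What we simplify is the proof. Exploring a component and repairing it are both runs of a queue that grows only when an unlikely event occurs, and such a run is determined by the times of these events. Hence one four-line lemma replaces both theorems. It gives exponential tails directly, so no amplification is needed. It examines only $O(\log N)$ random bits at a time, so the space bound follows at once.

The two uses of the lemma have known ancestors. Bounding a component by an exploration process is standard for random graphs; see Karp~\cite{Karp}. Counting the records of a resampling algorithm is Moser's entropy compression idea~\cite{Moser,Fortnow}, and Lemma~\ref{lem:repair} is a version of his argument. Saving space by limited independence is taken from~\cite{ARVX}.

\subsection{Other related work}

Mansour, Rubinstein, Vardi and Xie~\cite{MRVX} improved the query tree bound to $O(\log N)$, as conjectured in~\cite{ARVX}. Reingold and Vardi~\cite{RV} and Vardi~\cite{Vardi} gave simpler proofs. All of these divide the ranks into levels and control the growth from each level to the next. Section~\ref{sec:tree} avoids levels altogether.

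Dorobisz and Kozik~\cite{DK23} color considerably denser hypergraphs, with an LCA that uses linear space and is not query oblivious. Brandt, Grunau and Rozho\v{n}~\cite{BGR} solve general Local Lemma instances with $O(\log n)$ probes under a polynomial criterion. For a current account of component bounds proved by extracting and enumerating witnesses, see~\cite{GHMN}.

Our LCA for \emph{Maximal Independent Set} keeps the two-phase plan of~\cite{RTVX}. In place of Luby's algorithm it runs the greedy algorithm along a vertex coloring, as Even, Medina and Ron~\cite{EMR} do. Better probe bounds for this problem are known~\cite{EMR,Gha}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:scan} proves the counting lemma. Sections~\ref{sec:color} and~\ref{sec:mis} apply it to the two problems. Section~\ref{sec:tree}, on query trees, is independent of the rest.

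\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm, and $e$ is always Euler's number. In a graph of maximum degree at most $d$, where $d\ge2$, a ball of radius $2$ has at most $d^2+1$ vertices. A ball of radius $3$ has at most $d^2+1+d(d-1)^2\le d^3$ vertices.

\subsection{Local computation algorithms}

We work on a RAM with words of logarithmic length. Vertices and edges are numbered, and the input is given by incidence lists. A \emph{$(T,S,\delta)$-LCA} spends time at most $T$ on each query and uses at most $S$ bits of memory, including all stored random bits. With probability at least $1-\delta$, its answers to the whole sequence of queries agree with one valid solution. It is \emph{query oblivious} if the answers do not depend on the order of the queries. It is \emph{parallelizable} if it can answer simultaneous queries consistently.

Our LCAs keep nothing between queries except a read-only random seed, so they have both properties automatically.

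\subsection{Bits with limited independence}\label{sec:bits}

Random bits are \emph{$w$-wise independent} if every set of at most $w$ of them is uniformly distributed. We use the standard polynomial construction (see~\cite{ABI}). To get $n$ such bits, identify their indices with distinct elements of a field $\mathbb F_{2^\ell}$ with $\ell=O(\log n)$.\footnote{For an explicit field, take $\ell=2\cdot3^j$ and the irreducible polynomial $y^\ell+y^{\ell/2}+1$.} Choose a uniformly random polynomial $P$ of degree less than $w$, and let bit $i$ be the first coordinate of $P(i)$. Independence follows from interpolation. The seed has $O(w\log n)$ bits, and Horner's rule computes any one bit in time $O(w\log n)$.

\section{Bounding the length of a scan}\label{sec:scan}

Let $X$ be a finite set. Fix an initial list of at most $b$ elements of $X$, and for each $f\in X$ fix a list $\Gamma(f)$ of at most $\Delta$ elements of $X$, where $\Delta\ge1$. A \emph{scan} puts the initial list in a queue and repeats the following step until the queue is empty:
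\begin{quote}
Remove the first element $f$ and declare it a \emph{hit} or a \emph{miss}. If it is a hit, append $\Gamma(f)$.
\end{quote}
The declaration may depend in any way on the past and on random bits. An element may enter the queue many times. A scan with fewer than $t$ hits ends within $b+\Delta t$ steps, having examined everything it appended.

\begin{lemma}\label{lem:scan}
Let $t\ge1$. Suppose that each fixed sequence $f_1,\dots,f_t$ is the sequence of the first $t$ hits with probability at most $p^t$. Then
\[
\Pr[\text{the scan has at least $t$ hits}]\le e^b(e\Delta p)^t .
\]
\end{lemma}

\begin{proof}
The first $t$ hits occur among the first $b+\Delta t$ steps. Knowing at which steps they occur, we can replay the queue and recover $f_1,\dots,f_t$. So the number of possible sequences is at most
\[
\binom{b+\Delta t}{t}\le(e\Delta)^t\Bigl(1+\frac bt\Bigr)^t\le e^b(e\Delta)^t ,
\]
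and the union bound finishes the proof.
\end{proof}

In the applications, all lists are sorted by the numbering of the input.

\section{LCA for \emph{Hypergraph Coloring}}\label{sec:color}

Let $H=(V,E)$ be a hypergraph with $N$ edges and at most $kN$ vertices. Each edge has $k$ vertices and meets at most $d$ other edges. We seek a \emph{proper} coloring: a red--blue coloring of $V$ with no monochromatic edge. Distances between edges are measured in the graph on $E$ that joins intersecting edges.

As in~\cite{ARVX}, $k$ and $d$ are constants, and there are positive integers $k_1,k_2,k_3$ with
\begin{equation}\label{eq:hyp}
k_1+k_2+k_3=k,\qquad 16d(d-1)^3(d+1)<\min(2^{k_1},2^{k_2}),\qquad 2e(d+1)<2^{k_3}.
\end{equation}
If $d\le1$, each component of $H$ has at most two edges and, since $k\ge5$, has a proper coloring. We can then answer from the lexicographically first one. So assume $d\ge2$.

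\subsection{Overview of the algorithm}

Let $a$ be the least integer with $2^a>2e(d+1)$. Then $a\le k_3<k$. Take a random coloring $\chi$ of $V$. An edge is \emph{bad} if $\chi$ gives it fewer than $a$ red vertices or fewer than $a$ blue vertices. A vertex is \emph{free} if it lies in a bad edge, and $U$ is the set of free vertices.

The \emph{residual hypergraph} $H'$ has vertex set $U$, and it has an edge $f\cap U$ for each $f\in E$ with $|f\cap U|\ge a$. Every bad edge is an edge of $H'$, so every component of $H'$ contains a bad edge.

\begin{lemma}\label{lem:extend}
Any proper coloring of $H'$, extended by $\chi$ outside $U$, is a proper coloring of $H$.
\end{lemma}

\begin{proof}
If $|f\cap U|\ge a$, then $f\cap U$ receives both colors. Otherwise $f$ is not bad, so $\chi$ gives it at least $a$ vertices of each color, and fewer than $a$ of its vertices are recolored.
\end{proof}

To answer a query at a free vertex, we will find its component in $H'$ and color that component.

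\subsection{Analysis}

Let $p$ be the probability that a fixed edge is bad under a uniformly random coloring, and put
\[
\rho_1=ed^3p,\qquad \rho_2=e(d+1)2^{1-a}.
\]
Let $s$ and $t$ be positive integers, to be chosen below, and let $M=(d^2+1)s$.

\paragraph{First ingredient: the components are small.}

\begin{lemma}\label{lem:small}
If $\chi$ is $ks$-wise independent, then with probability at least $1-eN\rho_1^s$ every component of $H'$ has at most $M$ edges.
\end{lemma}

\begin{proof}
For each $f_0\in E$, consider the following scan on $E$. The initial list is $f_0$, the list $\Gamma(f)$ is the ball of radius $3$ around $f$, and an edge is a hit if it is bad and disjoint from all earlier hits. Any $s$ fixed disjoint edges are all bad with probability $p^s$. By Lemma~\ref{lem:scan}, with probability at least $1-eN\rho_1^s$ each of the $N$ scans has fewer than $s$ hits. Assume this happens.

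Take a component of $H'$, regard its edges as edges of $H$, and consider the scan from one of its bad edges $f_0$. It suffices to show that every edge of the component is within distance $2$ of a hit. This holds for $f_0$, which is a hit. Suppose it holds for $f$, and let $f'$ share a free vertex with $f$. That vertex lies in a bad edge $g$. Since $g$ meets $f$, it is within distance $3$ of a hit, so the scan examines it. Being bad, $g$ is a hit or meets one. Since $f'$ meets $g$, the claim holds for $f'$.
\end{proof}

\paragraph{Second ingredient: small components are repaired quickly.}

Let $K$ be a component of $H'$ with at most $M$ edges, and let $R$ be a string of $k(M+t)$ bits. The procedure $\textsc{Repair}(K,R)$ first colors the vertices of $K$, in increasing order, with the first bits of $R$. It then runs a scan on the edges of $K$. The initial list contains all of them, and $\Gamma(f)$ consists of $f$ and the edges of $K$ that meet it. An edge is a hit if it is currently monochromatic. In that case its vertices are recolored, in increasing order, with the next unused bits of $R$. The procedure fails if a $t$-th hit occurs.

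\begin{lemma}\label{lem:repair}
For fixed $K$ and uniformly random $R$, with probability at least $1-e^M\rho_2^t$ the procedure ends with a proper coloring of $K$.
\end{lemma}

\begin{proof}
Between steps, every monochromatic edge is in the queue, because recoloring $f$ affects only edges in $\Gamma(f)$. So the coloring is proper once the queue is empty.

Fix a sequence $f_1,\dots,f_t$. If these are the first $t$ hits, then the colors of $f_i$ just before hit $i$ are the bits of $R$ in a set $P_i$ of at least $a$ positions, and $P_i$ is determined by the sequence alone. The sets $P_i$ are disjoint, since each bit is given to one vertex and hit $i$ overwrites all of $f_i$. The string $R$ must be constant on every $P_i$, which has probability at most $2^{(1-a)t}$. Now apply Lemma~\ref{lem:scan} with $b=M$ and $\Delta=d+1$.
\end{proof}

\paragraph{Third ingredient: the constants.}

\begin{lemma}\label{lem:const}
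Under~\eqref{eq:hyp}, $\rho_1<1$ and $\rho_2<1$.
\end{lemma}

\begin{proof}
The choice of $a$ gives $\rho_2<1$ and $2^{a-1}\le2e(d+1)$. Let $Z\sim\mathrm{Bin}(k,1/2)$, so that $p\le2\Pr[Z\le a-1]$.

If $d=2$, then $a=5$ and $k\ge7+7+5=19$. Hence $p\le2^{-18}\sum_{i\le4}\binom{19}{i}=5036/2^{18}<1/50$, and $\rho_1<8e/50<1$.

If $d\ge3$, apply Markov's inequality to $4^{-Z}$ and use $5/8<2^{-2/3}$:
\[
p\le2\cdot4^{a-1}(5/8)^k\le8e^2(d+1)^2\,2^{-2k/3}.
\]
Multiplying the three lower bounds in~\eqref{eq:hyp} gives $2^k>512e\,d^2(d-1)^6(d+1)^3$. Therefore
\[
\rho_1<\frac{e^{7/3}}{8}\cdot\frac{d^{5/3}}{(d-1)^4}<1.3\cdot\frac{d^2}{(d-1)^4}\le1.3\cdot\frac9{16}<1. \qedhere
\]
\end{proof}

\subsection{The LCA and the main theorem}

Let $s$ be least with $e\rho_1^s\le1/(2N^2)$, and then let $t$ be least with $e^M\rho_2^t\le1/(2N^2)$. By Lemma~\ref{lem:const}, the numbers $s$, $M$ and $t$ are all $O(\log N)$.

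\begin{center}
\fbox{\begin{minipage}{5.5in}
\textbf{LCA for \emph{Hypergraph Coloring}}\\[2pt]
Preprocessing: store a seed for a $ks$-wise independent coloring $\chi$, and an independent uniformly random string $R$ of $k(M+t)$ bits.\\[2pt]
On a query $x\in V$:\\
1. If $x$ is not free, return $\chi(x)$.\\
2. Find the component $K$ of $x$ in $H'$ by breadth-first search. Fail as soon as more than $M$ of its edges are found.\\
3. Run $\textsc{Repair}(K,R)$ and return the color it gives to $x$.
\end{minipage}}
\end{center}

All components use the same string $R$, each reading it from the start.

\begin{theorem}\label{thm:color}
Let $k$ and $d$ satisfy~\eqref{eq:hyp}. There is a query oblivious, parallelizable $(O(\log^3N),O(\log^2N),1/N)$-LCA for properly two-coloring $k$-uniform hypergraphs with $N$ edges in which each edge meets at most $d$ others.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:small}, except with probability $1/(2N)$, all components of $H'$ have at most $M$ edges. Fix such a $\chi$. There are at most $N$ components, so by Lemma~\ref{lem:repair} and the union bound, $\textsc{Repair}$ succeeds on all of them except with probability $1/(2N)$. Its output depends only on $K$ and $R$, and not on the queried vertex. By Lemma~\ref{lem:extend}, the answers to all possible queries then form one proper coloring of $H$.

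Deciding whether a vertex is free takes $O(1)$ evaluations of $\chi$. A query therefore makes $O(M)$ evaluations, each in time $O(\log^2N)$ by Section~\ref{sec:bits}. The remaining work is $O(M+t)$ operations on lists of $O(M+t)$ words. These lists, the seed and $R$ occupy $O(\log^2N)$ bits.
\end{proof}

\section{LCA for \emph{Maximal Independent Set}}\label{sec:mis}

Let $G$ have $n$ vertices and maximum degree at most $d$. We may assume $2\le d\le n$. Let $q$ be the power of two with $2d\le q<4d$, and put $r=\lceil\log(2ed^3)\rceil$ and $s=\lceil\log(en^2)\rceil$.

Give each vertex $v$ trial colors $c_1(v),\dots,c_r(v)\in\{1,\dots,q\}$, read from $w$-wise independent bits with $w=(d+1)sr\log q$. The \emph{label} of $v$ is the pair $(i,c_i(v))$ for the least $i$ such that no neighbor $u$ has $c_i(u)=c_i(v)$. If there is no such $i$, then $v$ is \emph{unlabeled}. Adjacent vertices never have the same label.

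\begin{lemma}\label{lem:mis}
With probability at least $1-1/n$, every component of the subgraph induced by the unlabeled vertices has at most $(d^2+1)s$ vertices.
\end{lemma}

\begin{proof}
Run a scan from each vertex, with $\Gamma(v)$ the ball of radius $3$ around $v$. A vertex is a hit if it is unlabeled and at distance at least $3$ from all earlier hits. One trial at one vertex fails with probability at most $d/q\le1/2$. Vertices at pairwise distance at least $3$ have disjoint closed neighborhoods, so $s$ fixed such vertices are all unlabeled with probability at most $2^{-rs}$; this event involves at most $w$ bits. By Lemma~\ref{lem:scan}, some scan has $s$ hits with probability at most $ne(ed^32^{-r})^s\le1/n$.

Otherwise, consider the scan from an unlabeled vertex, which is its own first hit. If a vertex is within distance $2$ of a hit, then each of its unlabeled neighbors is examined, and so is also within distance $2$ of a hit. Thus fewer than $s$ balls of radius $2$ cover the component.
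\end{proof}

Order the vertices lexicographically by label, with the unlabeled ones last and ties broken by number. Let $I$ be the greedy maximal independent set for this order: a vertex is in $I$ exactly when none of its earlier neighbors is. The LCA decides whether $v\in I$ as follows.

\begin{enumerate}
\item If $v$ is labeled, recurse depth-first on its neighbors with smaller labels.
\item If $v$ is unlabeled, find its unlabeled component, failing if the bound of Lemma~\ref{lem:mis} is exceeded. Apply the greedy rule to the component in order, using step~1 for labeled neighbors.
\end{enumerate}

The recursion in step~1 has depth at most $qr=O(d\log d)$. A query therefore evaluates $d^{O(d\log d)}\log n$ random bits, each in time $O(w\log n)=d^{O(1)}\log^2n$. The seed, the recursion stack and the component occupy $O(d^2\log^2n)$ bits. This proves the following theorem, whose bounds are within those of~\cite{ARVX}.

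\begin{theorem}\label{thm:mis}
There is a query oblivious, parallelizable $(d^{O(d\log d)}\log^3n,\ O(d^2\log^2n),\ 1/n)$-LCA for a maximal independent set in $n$-vertex graphs of maximum degree at most $d$.
\end{theorem}

\section{The size of a random query tree}\label{sec:tree}

Take the infinite rooted tree in which every node has $D$ children, and give the nodes independent uniform ranks in $[0,1]$. The \emph{query tree} $T$ of Nguyen and Onak~\cite{NO} consists of the nodes reached from the root along paths of decreasing rank. The bound of~\cite{ARVX} is $\Pr[|T|>C(D)\log^{D+1}N]<1/N^2$ for large $N$. It follows from a direct estimate of an exponential moment.

\begin{theorem}\label{thm:tree}
For all $D\ge1$ and $N\ge1$, we have $\Pr[\,|T|>e^{2D}(1+2\ln N)\,]<1/N^2$.
\end{theorem}

\begin{proof}
Put $\theta=e^{-2D}$. Let $T_h$ be the part of $T$ of depth at most $h$, and let $F_h(x)$ be the expectation of $e^{\theta|T_h|}$ when the root has rank $x$. We claim that $F_h(x)\le\exp(\theta e^{2Dx})$. This is clear for $F_0=e^\theta$. The subtrees of the $D$ children are independent, and $e^u-1\le2u$ for $0\le u\le1$. So, by induction,
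\[
F_{h+1}(x)=e^\theta\Bigl(1+\int_0^x(F_h(y)-1)\,dy\Bigr)^D
\le\exp\Bigl(\theta+D\int_0^x2\theta e^{2Dy}\,dy\Bigr)=\exp(\theta e^{2Dx}).
\]
By monotone convergence $\Exp[e^{\theta|T|}]\le e$, and Markov's inequality gives the theorem.
\end{proof}

The same bound holds for the number of vertices reachable from a given vertex by decreasing paths in a finite graph of maximum degree $D$, which is the setting of~\cite{Vardi}. To see this, always process the highest-ranked vertex $v$ that has been found but not processed. Reveal the ranks of its unrevealed neighbors, and add those ranked below $v$ as its children. The processed ranks decrease, so a rejected neighbor would also be rejected later, and every reachable vertex is found. Each step reveals at most $D$ fresh independent ranks, so the resulting tree can be coupled to lie inside $T$.

\end{document}
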